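# Twists of tensor powers are monomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein, Greenstein and Li showed that a transitive array of R-matrices of a bialgebra $H$ defines a Drinfeld twist of $H^{\otimes n}$. We replace transitivity by a necessary and sufficient condition. Up to gauge equivalence and invariant twists of the factors, the resulting twists are the only ones compatible with the diagonal. For Lie bialgebras and for quasi-triangular quantized enveloping algebras we describe all of them by explicit quadratic equations. We also prove the four Yang–Baxter conjectures of these authors and show that, contrary to their expectation, the tensor powers attached to different permutations are isomorphic.

## 1. Introduction

Solutions of the classical and quantum Yang–Baxter equations (CYBE and QYBE) on an algebra give rise to solutions on its powers. The prototype is the twisted square of [RS], which was extended to $n$ factors in [LM], [MW, Appendix C] and [Mo]. Berenstein, Greenstein and Li [BGL] allowed different pairs of factors to use different R-matrices, and proved that the construction works when the choice is transitive. We determine exactly when it works, and classify all twists compatible with the diagonal.

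Fix $n\ge2$ and a field $\Bbbk$ of characteristic zero. Put $\bar r=-r_{21}$ in the classical case and $\bar R=R_{21}^{-1}$ in the quantum case. An *array* is a family $(X^{ij})_{n\ge i>j\ge1}$. It is *transitive* if $X^{ik}\in\{X^{ij},X^{jk}\}$ for all $i>j>k$. A matrix $(X^{ij})_{1\le i,j\le n}$ is *almost skew* if $X^{ji}=\overline{X^{ij}}$ for $i\ne j$. When needed, arrays are extended above the diagonal by this rule. Our $X^{ij}$ is the $X^{(c_{j,i})}$ of [BGL].

We start with a Lie bialgebra $(\mathfrak g,\delta)$ with center $\mathfrak z$. An *r-matrix of $\delta$* is a solution $r$ of CYBE such that $\delta(x)=[r,x\otimes1+1\otimes x]$. For a matrix $\mathbf r$ with entries in $\mathfrak g\otimes\mathfrak g$, and for $s,t\in\mathfrak g\otimes\mathfrak g$, set
$$m(\mathbf r)=\sum_{i,j}r^{ij}_{i,n+j}\in\mathfrak g^{\oplus n}\otimes\mathfrak g^{\oplus n},\qquad \langle s,t\rangle=[s_{12},t_{23}].$$
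An array of r-matrices is *admissible* if all the elements
$$o^{ijk}=\langle r^{ij}-r^{ik},\,r^{jk}-r^{ik}\rangle,\qquad i>j>k,$$
vanish. Transitive arrays are obviously admissible, so the following contains [BGL, Main Theorem 1.3].

**Main Theorem 1.1.** *Let $(\mathfrak g,\delta)$ be a Lie bialgebra.*

(a) *Let $\mathbf r$ be an almost skew matrix of r-matrices of $\delta$. Then $m(\mathbf r)$ solves CYBE if and only if $(r^{ij})_{i>j}$ is admissible. Its coboundary is a Lie cobracket if and only if all $o^{ijk}$ lie in $\mathfrak z^{\otimes3}$.*

(b) *The quasi-triangular structures on $\mathfrak g^{\oplus n}$ for which the diagonal embedding of $(\mathfrak g,\delta)$ is a homomorphism of Lie bialgebras are exactly the $m(\mathbf r)+z$. Here $\mathbf r$ is as in (a) and admissible, and $z\in\mathfrak z^{\oplus n}\otimes\mathfrak z^{\oplus n}$.*

(c) *Let $r$ be one r-matrix of $\delta$ and let $\Omega=r+r_{21}$. The r-matrices of $\delta$ are exactly the $r+u-p$ with*
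$$u\in(\Lambda^2\mathfrak g)^{\mathfrak g},\qquad p\in(S^2\mathfrak g)^{\mathfrak g},\qquad\langle p,\Omega-p\rangle=0 .$$
*An array $(r+u^{ij}-p^{ij})$ of them is admissible if and only if, for all $i>j>k$,*
$$\langle u^{ij}-u^{ik},u^{jk}-u^{ik}\rangle=0=\langle p^{ij}-p^{ik},p^{jk}-p^{ik}\rangle .$$

Part (c) answers [BGL, Question 1.4], which asks when $\delta$ has more than two r-matrices. The tensors $r$ and $\bar r$ correspond to $(u,p)=(0,0)$ and $(0,\Omega)$.

We turn to the quantum case. Let $H$ be a bialgebra and $B=H^{\otimes n}$, with projections $\pi_i:B\to H$ defined by the counit. For an array $\mathbf R$ and a matrix $\mathbf A$ with entries in $H\otimes H$, put
$$J(\mathbf R)=\overrightarrow{\prod_{2\le i\le n}}\ \overleftarrow{\prod_{1\le j<i}}R^{ij}_{i,n+j},\qquad M(\mathbf A)=\overleftarrow{\prod_{1\le j\le n}}\ \overrightarrow{\prod_{1\le i\le n}}A^{ij}_{i,n+j}.$$
The arrows indicate whether the index increases or decreases from left to right. For R-matrices $R,R',R''$ of $H$, define
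$$O(R,R',R'')=S_{12}^{-1}T_{23}^{-1}S_{12}T_{23},\qquad S=R'^{-1}R,\quad T=R'^{-1}R''.$$
An array of R-matrices is *admissible* if $O^{ijk}:=O(R^{ij},R^{ik},R^{jk})=1$ for all $i>j>k$. In the transitive case this holds because $S=1$ or $T=1$.

Write $B_J$ for $B$ with the comultiplication $J^{-1}\Delta_B(\cdot)J$, and abbreviate $B_{\mathbf R}=B_{J(\mathbf R)}$. Call a twist $J$ *diagonal* if the iterated comultiplication $\Delta^{(n)}:H\to B_J$ is a homomorphism of bialgebras. For $\sigma\in S_n$, let $\mathbf R^\sigma$ have entries $R^{\sigma(i)\sigma(j)}$.

**Main Theorem 1.2.** *Let $H$ be a bialgebra.*

(a) *For an array $\mathbf R$ of R-matrices, $J(\mathbf R)$ is a Drinfeld twist if and only if $\mathbf R$ is admissible, and then it is diagonal. The comultiplication of $B_{\mathbf R}$ is coassociative if and only if all $O^{ijk}$ are central.*

(b) *Every diagonal twist $J$ is gauge equivalent, by an element centralizing $\Delta^{(n)}(H)$, to $\prod_i(J_i)_{i,n+i}\cdot J(\mathbf R)$. Here the $J_i$ are invariant twists of $H$, and $\mathbf R$ is an admissible array uniquely determined by $J$. In particular, $B_J\cong B_{\mathbf R}$.*

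(c) *For admissible $\mathbf R$, the R-matrices of $B_{\mathbf R}$ are exactly the $M(\mathbf A)$ such that all $A^{ij}$ are R-matrices of $H$ and $(R^{ij})^{-1}A^{ij}$ is central for $i\neq j$.*

(d) *If $\mathbf R$ is admissible, then so is $\mathbf R^\sigma$. There is an explicit isomorphism of bialgebras $\Theta:B_{\mathbf R}\to B_{\mathbf R^\sigma}$ such that*
$$\pi_i\Theta=\pi_{\sigma(i)},\qquad \Theta\Delta^{(n)}=\Delta^{(n)},\qquad(\Theta\otimes\Theta)M(\mathbf A)=M(\mathbf A^\sigma)$$
*for all $\mathbf A$ as in (c). For admissible $\mathbf R'$, an isomorphism $\Theta':B_{\mathbf R}\to B_{\mathbf R'}$ with $\pi_i\Theta'=\pi_{\sigma(i)}$ exists if and only if all $(R'^{ij})^{-1}R^{\sigma(i)\sigma(j)}$ are central.*

Parts (a) and (c) contain [BGL, Main Theorems 1.7 and 1.9]. We deduce (b) from a normal form for *all* twists of a tensor product of bialgebras (Theorem 5.3). By (d), the bialgebras $H^{\otimes n,w}$, $w\in S_n$, of [BGL] are all isomorphic. This includes the dual picture for quantum matrices, where they were expected to be pairwise non-isomorphic (§6.4).

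For quantized enveloping algebras we can find all the R-matrices and make admissibility explicit. Let $\mathfrak L$ be a Lie algebra over $\Bbbk[[\hbar]]$, free of finite rank, and let $(U,\Delta_0)$ be its completed enveloping algebra. Let $t\in\hbar(S^2\mathfrak L)^{\mathfrak L}$, and let $\Phi=\Phi(t_{12},t_{23})$ for a Drinfeld associator. Suppose that a counital $F\in1+\hbar U^{\otimes2}$ satisfies
$$\Phi\,(\Delta_0\otimes1)(F)F_{12}=(1\otimes\Delta_0)(F)F_{23}.\tag{1.1}$$
Then $H=(U,F^{-1}\Delta_0F)$ is a Hopf algebra. By Drinfeld's classification [D1, D2], every quasi-triangular quantized enveloping algebra of a finite-dimensional Lie algebra has this form.

**Main Theorem 1.3.** *Let $H$ be as above.*

(a) *The R-matrices of $H$ are exactly the $R_\rho=F_{21}^{-1}e^\rho F$ with $\rho=t/2+u-p$, where*
$$u\in\hbar(\Lambda^2\mathfrak L)^{\mathfrak L},\qquad p\in\hbar(S^2\mathfrak L)^{\mathfrak L},\qquad\langle p,t-p\rangle=0.$$

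(b) *An array $(R_{\rho^{ij}})$ is admissible if and only if $\langle\rho^{ij}-\rho^{ik},\rho^{jk}-\rho^{ik}\rangle=0$ for all $i>j>k$.*

The Etingof–Kazhdan quantization $U_\hbar(\mathfrak g)$ of a finite-dimensional quasi-triangular $(\mathfrak g,r)$ has $\mathfrak L=\mathfrak g[[\hbar]]$, $t=\hbar\Omega$ and $F\equiv1+\hbar r/2\pmod{\hbar^2}$ [EK]. Therefore
$$r'\longmapsto F_{21}^{-1}e^{\hbar(r'-r+\Omega/2)}F\equiv1+\hbar r'\pmod{\hbar^2}\tag{1.2}$$
is a bijection from the r-matrices of $\delta$ over $\Bbbk[[\hbar]]$ onto the R-matrices of $U_\hbar(\mathfrak g)$, and it identifies the two notions of admissibility. This answers [BGL, Question 1.11] for quantized enveloping algebras.

Our last result needs no bialgebra. Call $(X,Y,Z)$ a *Yang–Baxter triple* if
$$X_{12}Y_{13}Z_{23}=Z_{23}Y_{13}X_{12}$$
in the quantum case, or if
$$\operatorname{YB}(X,Y,Z):=[X_{12},Y_{13}]+[X_{12},Z_{23}]+[Y_{13},Z_{23}]=0$$
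in the classical case.

**Theorem 1.4.** *Let $\mathbf X$ be a matrix of 2-tensors over a Lie algebra (respectively, an associative algebra). If $(X^{ij},X^{ik},X^{jk})$ is a Yang–Baxter triple for all $1\le i,j,k\le n$, then $m(\mathbf X)$ solves CYBE (respectively, $M(\mathbf X)$ solves QYBE). The converse holds in the classical case, and in the quantum case if the entries are R-matrices of a bialgebra.*

*In particular, Conjectures 1.2, 1.5, 1.8 and 1.10 of* [BGL] *are true.*

Several of our ingredients have precedents.

- For two factors, the normal form is a version of Schauenburg's description of Galois objects over a tensor product [Sc]. Theorem 1.2(b) is then essentially the correspondence between braidings and multiplications in [JS], and the R-matrices of a twisted product of two factors were studied in [Ch].
- That a Yang–Baxter relation governs iterated twisted products is known from [JLPV]. The cabling argument of §3 is standard.
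- The skew-symmetric case of Lemma 2.3 is in [EG, §2.4], where it is partly credited to Davydov.
- The proof of Theorem 1.3(a) follows the deformation method of [D1]. Braidings on fusion categories are studied in [Ni].

We do not determine the R-matrices of an arbitrary bialgebra, nor classify isomorphisms that ignore the projections $\pi_i$.

## 2. Preliminaries

### 2.1. General notation

The flip is denoted by $\tau$, and $\tau_{ij}$ transposes the $i$th and $j$th factors. Our arguments about bialgebras apply in three settings:

- ordinary bialgebras;
- topologically free bialgebras over $\Bbbk[[\hbar]]$, with completed tensor products;
- $H=A^*$ for a bialgebra $A$, where $H^{\otimes m}$ means the convolution algebra $(A^{\otimes m})^*$.

The last setting is the dual picture of [BGL].

Let $B=H_1\otimes\cdots\otimes H_n$. We label the factors of the three copies of $B$ in $B^{\otimes3}$ by $x_i$, $y_i$ and $z_i$. To *restrict* to a set $L$ of labels is to apply the counit in all other factors. This is an algebra homomorphism, denoted by $X\mapsto X|_L$.

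### 2.2. Twists and copairings

A *twist* of $B$ is an invertible $J\in B\otimes B$ with $(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1$ and
$$(\Delta\otimes1)(J)J_{12}=(1\otimes\Delta)(J)J_{23}.\tag{2.1}$$
It is *invariant* if it commutes with $\Delta(B)$. We use three standard facts about a twist $J$.

1. An element $J'$ is a twist of $B_J$ if and only if $JJ'$ is a twist of $B$.
2. The map $\mathcal R\mapsto J_{21}^{-1}\mathcal RJ$ is a bijection between the R-matrices of $B$ and those of $B_J$.
3. For invertible $u$ with $\varepsilon(u)=1$, the *gauge transform* $J^u=\Delta(u)^{-1}J(u\otimes u)$ is a twist, and $b\mapsto u^{-1}bu$ is an isomorphism $B_J\to B_{J^u}$.

A *copairing* of bialgebras $(P,Q)$ is an invertible $R\in P\otimes Q$ such that
$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.\tag{2.2}$$
Applying the counit to either leg of a copairing gives $1$. An *R-matrix* of $H$ is a copairing of $(H,H)$ with $R\Delta(h)=\Delta^{op}(h)R$ for all $h$. If $R$ is an R-matrix, then so is $\bar R$, and $R$ solves QYBE. For invertible central $Z$, the product $RZ$ is an R-matrix if and only if $Z$ is a copairing.

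### 2.3. Yang–Baxter triples

**Lemma 2.1.** *In the classical case, and for invertible elements in the quantum case, if one of*
$$(X,Y,Z),\qquad(\bar X,Z,Y),\qquad(Y,X,\bar Z)$$
*is a Yang–Baxter triple, then all are. Hence, for an almost skew matrix and distinct $i,j,k$, the Yang–Baxter property of $(X^{ij},X^{ik},X^{jk})$ does not depend on the order of $i,j,k$.*

*Proof.* In the quantum case, multiply the equation on both sides by $X_{12}^{-1}$ and apply $\tau_{12}$, or multiply by $Z_{23}^{-1}$ and apply $\tau_{23}$. Classically,
$$\tau_{12}\operatorname{YB}(X,Y,Z)=-\operatorname{YB}(\bar X,Z,Y),\qquad\tau_{23}\operatorname{YB}(X,Y,Z)=-\operatorname{YB}(Y,X,\bar Z).\tag{2.3}$$
∎

**Lemma 2.2.** (a) *If $r,r',r''\in\mathfrak g\otimes\mathfrak g$ have the same coboundary, then*
$$\operatorname{YB}(r,r',r'')=\operatorname{YB}(r',r',r')+\langle r-r',r''-r'\rangle .$$

(b) *If $R,R',R''$ are R-matrices of $H$, then*
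$$R_{12}R'_{13}R''_{23}=R''_{23}R'_{13}R_{12}\cdot O(R,R',R'').$$

*Proof.* (a) The tensors $s=r-r'$ and $t=r''-r'$ are invariant. Hence the terms $[s_{12},r'_{13}+r'_{23}]$ and $[r'_{12}+r'_{13},t_{23}]$ in the expansion vanish.

(b) Both $S=R'^{-1}R$ and $T=R'^{-1}R''$ commute with $\Delta(H)$. By (2.2), $S_{12}$ commutes with $R'_{13}R'_{23}$, and $T_{23}$ commutes with $R'_{13}R'_{12}$. Therefore
$$R_{12}R'_{13}R''_{23}=R'_{12}R'_{13}R'_{23}\,S_{12}T_{23},\qquad R''_{23}R'_{13}R_{12}=R'_{23}R'_{13}R'_{12}\,T_{23}S_{12}.$$
Now use QYBE for $R'$. ∎

### 2.4. Invariant tensors

The next lemma holds for Lie algebras over $\Bbbk$ and for $\mathfrak L$.

**Lemma 2.3.** *For invariant 2-tensors $s$ and $t$,*
$$\tau_{12}\langle s,t\rangle=-\langle\tau s,t\rangle,\quad\tau_{23}\langle s,t\rangle=-\langle s,\tau t\rangle,\quad\tau_{13}\langle s,t\rangle=-\langle\tau t,\tau s\rangle .$$
*Consequently:*

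(i) *If $s,t$ are symmetric, then $\langle s,t\rangle=\langle t,s\rangle$, and this tensor is totally skew.*

(ii) *If $s,t$ are skew, then $\langle s,t\rangle=-\langle t,s\rangle$, and this tensor is totally symmetric.*

(iii) *If one of $s,t$ is symmetric and the other is skew, then $\langle s,t\rangle=0$.*

*Moreover, a symmetric invariant 2-tensor commutes with every invariant 2-tensor in the tensor square of the enveloping algebra.*

*Proof.* The first two identities follow from $[(\tau s)_{12},t_{13}+t_{23}]=0$ and $[s_{12}+s_{13},(\tau t)_{23}]=0$. The third follows from the definition. They give (i) and (ii) at once. In case (iii), $\tau_{12}$ and $\tau_{23}$ act on $\langle s,t\rangle$ by opposite signs, and $\tau_{12}\tau_{23}$ has order $3$, so $\langle s,t\rangle=0$.

Finally, a symmetric invariant $\sum a\otimes b$ equals $\frac12(\Delta_0(C)-C\otimes1-1\otimes C)$, where $C=\sum ab$ is central. ∎

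## 3. Combinatorial background

### 3.1. Paths between words

A *word* is an ordering of a finite set of labels. A *path* is a sequence of swaps $\cdots pq\cdots\to\cdots qp\cdots$ of adjacent labels. It is *reduced* if no pair is swapped twice.

Let $T_{pq}$ be elements of a monoid such that $T_{pq}$ and $T_{p'q'}$ commute whenever $p,q,p',q'$ are distinct. The *value* of a path is the product of the $T_{pq}$ over its swaps, with the first swap on the right. Call $(p,q,r)$ *good* if $T_{pq}T_{pr}T_{qr}=T_{qr}T_{pr}T_{pq}$.

**Lemma 3.1.** (a) *Suppose that every triple occurring in the order $p,q,r$ in $w$ and in the opposite order in $w'$ is good. Then all reduced paths from $w$ to $w'$ have the same value. If these triples are good up to invertible central factors, then the values agree up to such a factor.*

(b) *If $T_{qp}=T_{pq}^{-1}$ and all triples are good, then all paths from $w$ to $w'$ have the same value $T(w\to w')$.*

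*Proof.* By the Matsumoto–Tits theorem [BB, Theorem 3.3.1], any two reduced paths from $w$ to $w'$ are connected by commutation moves and braid moves. A commutation move preserves the value. A braid move exchanges the two ways of passing from $pqr$ to $rqp$, whose values are the two sides of the defining equation. As the path is reduced, this triple is reversed between $w$ and $w'$. This proves (a). Part (b) follows in the same way from the Coxeter presentation of the symmetric group. ∎

### 3.2. Monomials as values of paths

Given an array or a matrix $\mathbf X$, let $T_{pq}=X^{ij}_{pq}$ when the labels $p,q$ have subscripts $i,j$. Write $\mathbf x=x_1\cdots x_n$, and similarly $\mathbf y$ and $\mathbf z$. By inspection:

- $J(\mathbf X)$ is the value of a reduced path from $\mathbf{xy}$ to $x_1y_1\cdots x_ny_n$;
- $M(\mathbf X)$ is the value of a reduced path from $\mathbf{xy}$ to $\mathbf{yx}$.

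Suppose that the entries are copairings. By (2.2), applying $\Delta$ in the factor $p$ turns the value of a path into the value of a path in which $p$ is replaced by two adjacent labels travelling together. Reduced paths remain reduced.

Let $\Delta_w(h)$ be the iterated coproduct of $h$, with its components placed in the order given by $w$. If the entries are R-matrices, the value $T$ of a path from $w$ to $w'$ satisfies
$$T\,\Delta_w(h)=\Delta_{w'}(h)\,T .\tag{3.1}$$

### 3.3. Proof of Theorem 1.4

In the classical case, the component of $\operatorname{YB}(m(\mathbf X),m(\mathbf X),m(\mathbf X))$ in the $i$th, $j$th and $k$th summands is $\operatorname{YB}(X^{ij},X^{ik},X^{jk})$. This gives both directions.

In the quantum case, the two sides of QYBE for $M(\mathbf X)$ are the values of the reduced paths
$$\mathbf{xyz}\to\mathbf{xzy}\to\mathbf{zxy}\to\mathbf{zyx},\qquad \mathbf{xyz}\to\mathbf{yxz}\to\mathbf{yzx}\to\mathbf{zyx}.$$
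The reversed triples are the $(x_i,y_j,z_k)$, so Lemma 3.1(a) applies. For the converse, restrict QYBE to $\{x_i,y_j,z_k\}$.

Conjectures 1.5 and 1.10 of [BGL] concern a family such that $(X^{(c)},X^{(c')},X^{(c'')})$ is a Yang–Baxter triple whenever $c'\in\{c,c''\}$. They assert that the matrix $X^{ij}=X^{(a_{j,i})}$ gives a solution whenever $a_{i,k}\in\{a_{i,j},a_{j,k}\}$ for all $i,j,k$. This is a special case of what we have proved.

Conjectures 1.2 and 1.8 make the same assertion for the family $\{X,\bar X\}$, where $X$ is a single solution, invertible in the quantum case. Starting from $(X,X,X)$, Lemma 2.1 produces all six required triples. ∎

**Remark 3.2.** Suppose that the family is closed under $X\mapsto\bar X$. By Lemma 2.1, $(X,Y,\bar X)$ is then a Yang–Baxter triple, since $(Y,X,X)$ is. So it suffices that, for all $i,j,k$,
$$X^{ik}\in\{X^{ij},X^{jk}\}\quad\text{or}\quad X^{jk}=\overline{X^{ij}}.$$
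This class contains the transitive matrices and the almost skew extensions of transitive arrays. It is the common generalization requested after [BGL, Conjecture 1.10].

**Remark 3.3.** For an R-matrix $R$, put $Q=R_{21}R$. By Lemma 2.2, each of the two non-transitive triples in $\{R,\bar R\}$ is a Yang–Baxter triple if and only if $[Q_{12},Q_{23}]=0$. Thus either every matrix with entries in $\{R,\bar R\}$ solves QYBE, or only the transitive ones do. The classical condition is $\langle\Omega,\Omega\rangle=0$.

## 4. Main results: the classical case

*Proof of Theorem 1.1.* (a) As in §3.3, we examine the components $\operatorname{YB}(r^{ij},r^{ik},r^{jk})$. If an index is repeated, the triple has the form $(X,Y,Y)$, $(X,X,Y)$ or $(X,Y,\bar X)$, and the component vanishes by Lemmas 2.2 and 2.1. For $i>j>k$ the component equals $o^{ijk}$. By (2.3), the remaining components are obtained from these by signs and permutations of factors. This proves the first assertion.

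The tensor $m(\mathbf r)+\tau m(\mathbf r)$ is invariant. Hence the coboundary of $m(\mathbf r)$ is a cobracket if and only if its Yang–Baxter tensor is $\mathfrak g^{\oplus n}$-invariant [BGL, §2.4]. A component with three distinct indices is invariant if and only if it is killed by $\mathfrak g$ in each leg separately, that is, lies in $\mathfrak z^{\otimes3}$.

(b) Every element of $\mathfrak g^{\oplus n}\otimes\mathfrak g^{\oplus n}$ equals $m(\mathbf r)$ for a unique matrix $\mathbf r$. Comparing components shows that the diagonal intertwines $\delta$ with the coboundary of $m(\mathbf r)$ if and only if every $r^{ij}$ has coboundary $\delta$. Assume this.

If $m(\mathbf r)$ solves CYBE, its $(i,i,j)$ component and Lemma 2.2(a) show that $r^{ij}$ is an r-matrix. Invariance of $m(\mathbf r)+\tau m(\mathbf r)$ gives $r^{ij}+\tau r^{ji}\in\mathfrak z\otimes\mathfrak z$ for $i\neq j$. Thus $\mathbf r$ is almost skew up to central tensors, which affect neither CYBE nor the cobracket. Both directions now follow from (a).

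(c) The tensors with coboundary $\delta$ are the $r'=r+s$ with $s$ invariant. Write $s=u-p$ with $u$ skew and $p$ symmetric, and put $\Omega'=r'+r'_{21}=\Omega-2p$. By Lemma 2.2(a),
$$\operatorname{YB}(r',r',r')=\operatorname{YB}(r',r,r')+[r'_{12}-r'_{23},s_{13}]=\langle s,s\rangle+[r'_{12}+r'_{32},s_{13}]+[s_{13},\Omega'_{23}].$$
The middle term vanishes because $s$ is invariant. The last term equals $-\langle s,\Omega'\rangle$ because $\Omega'$ is invariant. By Lemma 2.3 the total is
$$\langle p,p\rangle+\langle p,\Omega-2p\rangle=\langle p,\Omega-p\rangle .$$

By the same lemma, $o^{ijk}$ is the sum of the two expressions in the statement. The first is totally symmetric and the second is totally skew, so they vanish separately. ∎

The proof of (c) is equally valid over $\Bbbk[[\hbar]]$.

## 5. Main results: the quantum case

### 5.1. The criterion

**Proposition 5.1.** *Let $B=H_1\otimes\cdots\otimes H_n$, and for $i>j$ let $R^{ij}$ be a copairing of $(H_i,H_j)$. Then $J=J(\mathbf R)$ is a twist if and only if $(R^{ij},R^{ik},R^{jk})$ is a Yang–Baxter triple for all $i>j>k$. The comultiplication of $B_J$ is coassociative if and only if these equations hold up to invertible central factors.*

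*Proof.* Let $G$ and $G'$ be the left and right sides of (2.1). By §3.2, $G$ is the value of a path
$$\mathbf{xyz}\to x_1y_1\cdots x_ny_n\,\mathbf z\to x_1y_1z_1\cdots x_ny_nz_n .$$
Likewise, $G'$ is the value of a path with the same ends through $\mathbf x\,y_1z_1\cdots y_nz_n$. Both paths are reduced. The reversed triples are exactly the $(x_i,y_j,z_k)$ with $i>j>k$, and for such a triple
$$G|_{x_iy_jz_k}=R^{jk}_{23}R^{ik}_{13}R^{ij}_{12},\qquad G'|_{x_iy_jz_k}=R^{ij}_{12}R^{ik}_{13}R^{jk}_{23}.$$
This gives necessity in the first assertion, and Lemma 3.1(a) gives sufficiency.

Coassociativity means that $G'G^{-1}$ commutes with $\Delta_B^{(3)}(B)$. If the equations hold up to central factors, then $G'G^{-1}$ is central by Lemma 3.1(a). Conversely, the restriction of $\Delta_B^{(3)}(B)$ to $\{x_i,y_j,z_k\}$ is all of $H_i\otimes H_j\otimes H_k$. So coassociativity forces the restriction of $G'G^{-1}$ to be central. ∎

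*Proof of Theorem 1.2(a).* Combine Proposition 5.1 with Lemma 2.2(b). A twist $J$ of $H^{\otimes n}$ is diagonal if and only if
$$J\,\Delta_{\mathbf{xy}}(h)=\Delta_{x_1y_1\cdots x_ny_n}(h)\,J\qquad(h\in H).\tag{5.1}$$
For $J(\mathbf R)$ this is (3.1). ∎

### 5.2. A normal form for twists

The following is the twist version of the result of [Sc]. We include a proof, since we assume no antipodes and need to know the gauge element.

**Lemma 5.2.** *Let $J$ be a twist of $P\otimes Q$, and let $J_P=J|_{x_1y_1}$, $J_Q=J|_{x_2y_2}$ and $u=J|_{x_1y_2}\in P\otimes Q$. Then*
$$J^u=(J_P)_{x_1y_1}(J_Q)_{x_2y_2}R_{x_2y_1}$$
*for a copairing $R$ of $(Q_{J_Q},P_{J_P})$.*

*Proof.* The projections of $u$ to $P$ and to $Q$ equal $1$. Hence passing to $J^u$ does not change $J_P$ or $J_Q$, and $J^u|_{x_1y_2}=1$. So we may assume that $u=1$.

Use labels $a,a'$ for copies of $P$ and $b,b'$ for copies of $Q$. For disjoint lists of labels $\alpha,\beta$, define $J(\alpha;\beta)$ as follows. Distribute the first $P$-leg of $J$ over the $P$-labels of $\alpha$ by the iterated coproduct, applying the counit if there are none. Do the same with the first $Q$-leg, and treat the second pair of legs likewise using $\beta$. Labels of different types commute within a list. Equation (2.1) gives
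$$J(\alpha\beta;\gamma)J(\alpha;\beta)=J(\alpha;\beta\gamma)J(\beta;\gamma).\tag{5.2}$$

We have $J(a;b)=1$, and hence $J(aa';b)=J(a;bb')=1$. Take $(\alpha,\beta,\gamma)$ to be $(a,a',b')$, $(a',b,b')$ and $(b,a',b')$ in turn. We obtain
$$J(a;a'b')=J(a;a'),\qquad J(a'b;b')=J(b;b'),\qquad J(b;a'b')=J(b;b')J(b;a').$$
Applying $\Delta$ in the factor $b'$ to the first identity gives $J(a;a'bb')=J(a;a')$. Now (5.2) for $(a,b,a'b')$ yields
$$J(ab;a'b')=J(a;a')J(b;b')J(b;a').$$
This is the required factorization, with $R=J(b;a')$.

It follows that $R_{x_2y_1}$ is a twist of $P_{J_P}\otimes Q_{J_Q}$. For this twist, (5.2) with $(b,b',a)$ and with $(b,a,a')$ gives the two identities (2.2). ∎

**Theorem 5.3.** *Every twist $J$ of $H_1\otimes\cdots\otimes H_n$ is gauge equivalent to one of the form*
$$\prod_i(J_i)_{x_iy_i}\cdot J(\mathbf R).\tag{5.3}$$
*Here $J_i$ is a twist of $H_i$, each $R^{ij}$ is a copairing of $((H_i)_{J_i},(H_j)_{J_j})$, and $(R^{ij},R^{ik},R^{jk})$ is a Yang–Baxter triple for $i>j>k$. Conversely, all such data define a twist.*

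*A gauge transformation between two twists of the form (5.3) is a pure tensor $u_1\otimes\cdots\otimes u_n$. It replaces $J_i$ by $J_i^{u_i}$ and $R^{ij}$ by $(u_i\otimes u_j)^{-1}R^{ij}(u_i\otimes u_j)$.*

*Proof.* Proposition 5.1, applied to the bialgebras $(H_i)_{J_i}$, shows that (5.3) is a twist exactly when the Yang–Baxter conditions hold.

A twist $K$ of the form (5.3) satisfies
$$K|_{x_1\cdots x_k\,y_{k+1}\cdots y_n}=1\qquad(1\le k<n).\tag{5.4}$$
For $k=n-1$ this gives $(\pi_{<n}\otimes\pi_n)\Delta_K=\mathrm{id}$, where $\Delta_K$ is the twisted comultiplication and $\pi_{<n}$ projects onto the first $n-1$ factors. The map $\pi_{<n}$ is a bialgebra map onto a twisted product of the same form. So induction gives
$$(\pi_1\otimes\cdots\otimes\pi_n)\Delta_K^{(n)}=\mathrm{id}.\tag{5.5}$$

We prove existence by induction on $n$. Let $P=H_1\otimes\cdots\otimes H_{n-1}$. After a gauge transformation by some $u'\otimes1$, we may assume that $J_P$ has the form (5.3). By Lemma 5.2, a further gauge transformation gives $J_PJ_nR$, where $R$ is a copairing of $((H_n)_{J_n},P_{J_P})$. Each $R^{nj}=(1\otimes\pi_j)R$ is a copairing. By (5.5) for $P_{J_P}$ and by (2.2),
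$$R=R^{n,n-1}_{x_ny_{n-1}}\cdots R^{n1}_{x_ny_1}.$$
Thus $J_PJ_nR$ has the form (5.3).

Finally, suppose that $K$ and $K^u$ both have the form (5.3). By (5.4), $u=\pi_{\le k}(u)\otimes\pi_{>k}(u)$ for every $k$. Hence $u=\bigotimes_i\pi_i(u)$, and its effect on the data is as stated. ∎

*Proof of Theorem 1.2(b).* Gauge transformations centralizing $\Delta^{(n)}(H)$ preserve (5.1). We claim that for diagonal $J$, the gauge elements in the preceding proof are of this kind.

Restricting (5.1) shows that $J_P$ is diagonal. By induction, $u'$ centralizes $\Delta^{(n-1)}(H)$, so $u'\otimes1$ centralizes $\Delta^{(n)}(H)$. The second gauge element is the restriction of a diagonal twist to $\{x_1,\dots,x_{n-1},y_n\}$. These labels occur in the same order in both words in (5.1), which proves the claim.

So we may assume that $J$ has the form (5.3) and satisfies (5.1). Restriction to $\{x_i,y_i\}$ shows that $J_i$ is invariant. Therefore $H_{J_i}=H$ and $B_J=B_{\mathbf R}$. Restriction to $\{x_i,y_j\}$ with $i>j$ gives $R^{ij}\Delta(h)=\Delta^{op}(h)R^{ij}$. So $\mathbf R$ is an array of R-matrices, and it is admissible by Lemma 2.2(b).

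If $\bigotimes_iu_i$ centralizes $\Delta^{(n)}(H)$, then applying the $\pi_i$ shows that each $u_i$ is central. Uniqueness of $\mathbf R$ now follows from Theorem 5.3. ∎

### 5.3. R-matrices of twisted tensor powers

*Proof of Theorem 1.2(c).* Let $\mathcal R$ be an R-matrix of $B_{\mathbf R}$, with *components* $A^{ij}=(\pi_i\otimes\pi_j)\mathcal R$. Apply (5.5) in both legs and expand by (2.2). This gives $\mathcal R=M(\mathbf A)$, so it remains to see which components occur.

Write $\mathcal R=J_{21}^{-1}\mathcal R_0J$, where $J=J(\mathbf R)$ and $\mathcal R_0$ is an R-matrix of $B$ with components $Z^{ij}$. Each $Z^{ii}$ is an R-matrix of $H$. For $i\ne j$, the maps $(\pi_i\otimes\pi_j)\Delta_B$ and $(\pi_i\otimes\pi_j)\Delta_B^{op}$ coincide and are onto $H\otimes H$. Hence $Z^{ij}$ is a central copairing. Conversely, any such $Z^{ij}$ are the components of the R-matrix $\prod_{i,j}Z^{ij}_{x_iy_j}$ of $B$.

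Restricting $J_{21}^{-1}\mathcal R_0J$ gives $A^{ii}=Z^{ii}$, and $A^{ij}=R^{ij}Z^{ij}$ for $i\neq j$. The last sentence of §2.2 completes the proof. ∎

### 5.4. The action of the symmetric group

*Proof of Theorem 1.2(d).* Admissibility of $\mathbf R^\sigma$ follows from Lemmas 2.1 and 2.2.

Consider the labels $x_i,y_i$. For labels with distinct subscripts, define $T_{pq}$ as in §3.2. Choose any R-matrix $R$ and put $T_{x_iy_i}=R_{x_iy_i}=T_{y_ix_i}^{-1}$. Triples with distinct subscripts are good by admissibility. Triples $(x_i,y_i,q)$ are good by Lemma 2.2(b), and their reorderings are good by Lemma 2.1. So Lemma 3.1(b) applies.

Let $\mathbf x^\sigma=x_{\sigma(1)}\cdots x_{\sigma(n)}$, and let $V=T(\mathbf x\to\mathbf x^\sigma)\in B$. By §3.2,
$$V\otimes V=T(\mathbf{xy}\to\mathbf x^\sigma\mathbf y^\sigma),\qquad\Delta_B(V)=T(x_1y_1\cdots x_ny_n\to x_{\sigma(1)}y_{\sigma(1)}\cdots x_{\sigma(n)}y_{\sigma(n)}).$$
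Composing paths, we get
$$\Delta_B(V)J(\mathbf R)(V\otimes V)^{-1}=T(\mathbf x^\sigma\mathbf y^\sigma\to x_{\sigma(1)}y_{\sigma(1)}\cdots x_{\sigma(n)}y_{\sigma(n)}).$$
Let $\hat\sigma(h_1\otimes\cdots\otimes h_n)=h_{\sigma(1)}\otimes\cdots\otimes h_{\sigma(n)}$. The map $\hat\sigma\otimes\hat\sigma$ sends the right side to $J(\mathbf R^\sigma)$. Therefore
$$\Theta(b)=\hat\sigma(VbV^{-1})$$
is an isomorphism $B_{\mathbf R}\to B_{\mathbf R^\sigma}$.

Since $\pi_j(V)=1$ for all $j$, we have $\pi_i\Theta=\pi_{\sigma(i)}$. By (3.1), $\Theta\Delta^{(n)}=\Delta^{(n)}$. The R-matrix $(\Theta\otimes\Theta)M(\mathbf A)$ has components $A^{\sigma(i)\sigma(j)}$, so it equals $M(\mathbf A^\sigma)$ by §5.3.

For the last assertion, composing with $\Theta^{-1}$ reduces us to $\sigma=\mathrm{id}$. By (5.5), a bialgebra map commuting with all the $\pi_i$ is the identity. So the question is whether $B_{\mathbf R}$ and $B_{\mathbf R'}$ have the same comultiplication. If they do, restriction to $\{x_i,y_j\}$ shows that $R^{ij}$ and $R'^{ij}$ differ by a central factor. The converse is clear. ∎

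### 5.5. Quantized enveloping algebras

Retain the notation of Theorem 1.3. We use the following facts from [D1, D2].

Twisting by $F$ identifies the R-matrices of $H$ with the invertible invariant $X\in U^{\otimes2}$ that satisfy the hexagon equations $D_1(X)=D_2(X)=0$, where
$$\begin{aligned}D_1(X)&=\Phi_{312}X_{13}\Phi_{132}^{-1}X_{23}\Phi_{123}-(\Delta_0\otimes1)X,\\ D_2(X)&=\Phi_{231}^{-1}X_{13}\Phi_{213}X_{12}\Phi_{123}^{-1}-(1\otimes\Delta_0)X.\end{aligned}$$
The associator $\Phi(a,b)$ is the exponential of a Lie series $\frac1{24}[a,b]+\cdots$. The hexagon equations for $X=e^{\pm t/2}$ are formal consequences of the infinitesimal braid relations $[t_{ij},t_{ik}+t_{jk}]=0$.

**Lemma 5.4.** *Let $u,p\in\hbar\mathfrak L^{\otimes2}$ be invariant, with $u$ skew and $p$ symmetric. Put $q=t-p$ and $\rho=t/2+u-p$. If $\langle p,q\rangle\equiv0\pmod{\hbar^N}$, then*
$$D_1(e^\rho)\equiv\tfrac12\langle p,q\rangle,\qquad D_2(e^\rho)\equiv-\tfrac12\langle p,q\rangle\pmod{\hbar^{N+1}}.$$

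*Proof.* By Lemma 2.3, the $u_{ij}$ commute with one another and with all $p_{kl}$ and $q_{kl}$. Thus $u$ only contributes an overall factor congruent to $1$ modulo $\hbar$. So we may assume that $u=0$ and $\rho=(q-p)/2$.

Now $D_1(e^\rho)$ and $D_2(e^\rho)$ are given by universal noncommutative power series in the $p_{ij}$ and $q_{ij}$. Consider the following homogeneous quadratic relations: the infinitesimal braid relations for $p$, those for $q$, and $[p_{ij},q_{kl}]=0$. Modulo these relations,
$$\Phi=\Phi(p_{12},p_{23})\Phi(q_{12},q_{23}),$$
and each hexagon is the product of the hexagons for $e^{-p/2}$ and $e^{q/2}$. So every homogeneous component of either series lies in the ideal generated by the relations.

In $U^{\otimes3}$ the braid relations hold exactly, and by Lemma 2.3 each $[p_{ij},q_{kl}]$ is $0$ or $\pm\langle p,q\rangle$. Hence the components of degree at least $3$ vanish modulo $\hbar^{N+1}$. The components of degree at most $1$ are zero. Direct expansion shows that the quadratic component of $D_1$ is
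$$\tfrac18\bigl(\langle t,t\rangle-\langle q-p,q-p\rangle\bigr)=\tfrac12\langle p,q\rangle,$$
and that the quadratic component of $D_2$ is its negative. ∎

*Proof of Theorem 1.3(a).* If $\langle p,t-p\rangle=0$, then Lemma 5.4 applies for every $N$, so $R_\rho$ is an R-matrix.

Conversely, let $X$ be an invertible invariant solution of the hexagons, and put $\mathfrak g=\mathfrak L/\hbar\mathfrak L$. The units of $U(\mathfrak g\oplus\mathfrak g)$ are scalars, so $D_1(X)=0$ forces $X\equiv1\pmod\hbar$. By the Poincaré–Birkhoff–Witt symmetrization, $\mathfrak L\otimes\mathfrak L$ is a direct summand of the $\mathfrak L$-module $U^{\otimes2}$. Write $\log X=\rho+Y$, with $\rho$ in this summand and $Y$ in its complement. Then $\rho$ is invariant, and we write $\rho=t/2+u-p$ and $q=t-p$ as above.

We prove by induction on $N$ that $Y$ and $\langle p,q\rangle$ vanish modulo $\hbar^N$. The case $N=1$ is clear. Assuming the statement for $N$, we have $X\equiv e^\rho+Y\pmod{\hbar^{N+1}}$. Lemma 5.4 then gives
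$$\tfrac12\langle p,q\rangle+\bigl(Y_{13}+Y_{23}-(\Delta_0\otimes1)Y\bigr)\equiv0\pmod{\hbar^{N+1}}.$$
Under $\tau_{12}$ the first summand changes sign and the second is fixed. So both vanish modulo $\hbar^{N+1}$. Similarly, the second hexagon gives $(1\otimes\Delta_0)Y\equiv Y_{12}+Y_{13}$.

Thus the reduction of $\hbar^{-N}Y$ modulo $\hbar$ is primitive in each leg, and so lies in $\mathfrak g\otimes\mathfrak g$. It also lies in the complement of $\mathfrak g\otimes\mathfrak g$, so it is zero. This completes the induction. ∎

*Proof of Theorem 1.3(b).* Consider three R-matrices $R_\rho,R_{\rho'},R_{\rho''}$, and put
$$s=\rho-\rho',\qquad v=\rho''-\rho',\qquad S=e^{-\rho'}e^\rho,\qquad T=e^{-\rho'}e^{\rho''}.$$
Let $G=(\Delta_0\otimes1)(F)F_{12}$. Since $S$ and $T$ are invariant, (1.1) gives
$$(R_{\rho'}^{-1}R_\rho)_{12}=G^{-1}S_{12}G,\qquad(R_{\rho'}^{-1}R_{\rho''})_{23}=G^{-1}\Phi^{-1}T_{23}\Phi G .$$
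So $O(R_\rho,R_{\rho'},R_{\rho''})=1$ if and only if $T_{23}$ commutes with $W=\Phi S_{12}\Phi^{-1}$. Equivalently, the element
$$E=e^{\operatorname{ad}\rho''_{23}}(W)-e^{\operatorname{ad}\rho'_{23}}(W)$$
must vanish. It therefore suffices to prove that, for every $N\geq1$,
$$\langle s,v\rangle\equiv0\pmod{\hbar^N}\quad\Longrightarrow\quad E\equiv-\langle s,v\rangle\pmod{\hbar^{N+1}}.\tag{5.6}$$

Let $I\subset\mathfrak L$ be the submodule spanned by all $(f\otimes1)v$ and $(1\otimes f)v$ with $f\in\mathfrak L^*$. It is an ideal because $v$ is invariant. Put $I^{[2]}=(I\otimes\mathfrak L)\cap(\mathfrak L\otimes I)$, so that $v\in I^{[2]}$. For $a\in\mathfrak L$, let $a_i$ denote its copy in the $i$th factor. Define closed subalgebras
$$\mathcal Z_N=\{X\in U^{\otimes3}:[a_i,X]\in\hbar^NU^{\otimes3}\text{ for all }a\in I,\ i=1,2,3\}.$$
They have the following properties.

1. *If $y\in I^{[2]}$ and $X\in\mathcal Z_N$, then $[y_{ij},X]\in\hbar^NU^{\otimes3}$.* Indeed, $[a_ib_j,X]=a_i[b_j,X]+[a_i,X]b_j$, and each summand is bilinear in $(a,b)$. Evaluate the first using $y\in\mathfrak L\otimes I$, and the second using $y\in I\otimes\mathfrak L$.

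2. *If $\xi\in\hbar\mathfrak L^{\otimes2}$ is invariant, then $[\xi_{ij},\mathcal Z_N]\subset\mathcal Z_{N+1}$.* Indeed, write $\xi=\hbar\xi'$. For $a\in I$ we have $[a\otimes1,\xi']=-[1\otimes a,\xi']\in I^{[2]}$. Now use the Jacobi identity and property 1.

3. *The product of two elements of $\mathcal Z_N\cap\hbar U^{\otimes3}$ lies in $\mathcal Z_{N+1}$.* This is the Leibniz rule.

Assume the hypothesis of (5.6). By Lemma 2.3, $\langle s,\tau v\rangle$ also vanishes modulo $\hbar^N$. Apply linear forms to the third legs of $\langle s,v\rangle$ and $\langle s,\tau v\rangle$. This gives $[s,1\otimes a]\equiv0\pmod{\hbar^N}$ for all $a\in I$. Since $s$ is invariant, it follows that $s_{12}\in\mathcal Z_N$.

The series $S(\theta)=e^{-\theta\rho'}e^{\theta\rho}$ satisfies
$$\frac{dS}{d\theta}=e^{-\theta\operatorname{ad}\rho'}(s)\,S(\theta),\qquad S(0)=1.$$
Expanding it in iterated integrals and using properties 2 and 3, we get $S_{12}\in1+s_{12}+\mathcal Z_{N+1}$. Conjugation by $\Phi$ is a series in $\operatorname{ad}t_{12}$ and $\operatorname{ad}t_{23}$ with constant term $1$. So property 2 gives $W\in1+s_{12}+\mathcal Z_{N+1}$.

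Finally,
$$E=\sum_{k,l\ge0}\frac1{(k+l+1)!}(\operatorname{ad}\rho''_{23})^k\,(\operatorname{ad}v_{23})\,(\operatorname{ad}\rho'_{23})^l\,W .$$
By properties 1 and 2, the terms with $k+l>0$ vanish modulo $\hbar^{N+1}$. The remaining term is congruent to $[v_{23},s_{12}]=-\langle s,v\rangle$. This proves (5.6). ∎

## 6. Examples

### 6.1. Semisimple Lie algebras

Let $\Bbbk$ be algebraically closed and let $\mathfrak g$ be semisimple. Its invariant 2-tensors are the linear combinations of the Casimir tensors $\Omega_\alpha$ of its simple ideals. We have $\langle\Omega_\alpha,\Omega_\beta\rangle=0$ for $\alpha\ne\beta$, and the $\langle\Omega_\alpha,\Omega_\alpha\rangle$ are linearly independent.

Normalize so that $\Omega=\Omega_1+\dots+\Omega_m$, where $m$ is the number of nonzero components of $\Omega$. By Theorem 1.1(c), the r-matrices are the $r-\sum_{\alpha\le m}\lambda_\alpha\Omega_\alpha$ with $\lambda_\alpha\in\{0,1\}$. An array of them is admissible if and only if each coordinate $\lambda_\alpha$ is transitive separately.

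Transitive arrays with two colors correspond to permutations, so there are exactly $(n!)^m$ admissible arrays. The same count holds for $U_\hbar(\mathfrak g)$ by (1.2). For $m=1$, the twists $J_w$ of [BGL] therefore give all the $B_J$ with $J$ diagonal, up to the equivalence of Theorem 1.2(b). For $m=2$ and $n=5$ there are $14400$ admissible arrays, of which $2704$ are transitive [BGL, §3.3].

### 6.2. Takiff Lie algebras

The r-matrices of $V\rtimes\mathfrak g$ constructed in [BGL, §6.2] form a line $\hat r+\lambda\Omega$, with $\Omega\in V\otimes V$ and $V$ abelian. Hence $\langle\Omega,\Omega\rangle=0$, and *every* array $(\hat r+\lambda_{ij}\Omega)$ is admissible. This gives $\binom n2$ free parameters, whereas a transitive array has at most $n-1$ distinct entries [BGL, §3.3]. In finite dimension, (1.2) quantizes the whole family.

### 6.3. Families with spectral parameters

Let $r$ be any r-matrix. Choose $u_1,\dots,u_n\in(\Lambda^2\mathfrak g)^{\mathfrak g}$ and distinct $\zeta_1,\dots,\zeta_n\in\Bbbk$, and set
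$$r^{ij}=r+\frac{u_i-u_j}{\zeta_i-\zeta_j},\qquad i>j.$$
Then
$$(\zeta_i-\zeta_j)(r^{ij}-r^{ik})+(\zeta_j-\zeta_k)(r^{jk}-r^{ik})=0.$$
Since $\langle\cdot,\cdot\rangle$ is alternating on skew invariants, this array is admissible. The formula is modelled on the Gaudin Hamiltonians (see [AFV]). If $(\Lambda^2\mathfrak g)^{\mathfrak g}\ne0$ and the data are generic, all entries are distinct, so no triple of indices is transitive.

For instance, take the Heisenberg algebra $[a,b]=c$ with $\delta=0$. For $v\in\Bbbk a\oplus\Bbbk b$, the tensor $u_v=v\otimes c-c\otimes v$ is an r-matrix, and
$$\langle u_v,u_w\rangle=-c\otimes[v,w]\otimes c.$$
So every array $(u_{v_{ij}})$ defines a Lie cobracket. It is admissible exactly when the points $v_{ij},v_{ik},v_{jk}$ are collinear for all $i>j>k$. Thus the two conditions in Theorem 1.1(a) are different.

### 6.4. Twisted tensor powers of quantum matrices

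Let $(A,\mathcal R)$ be a co-quasi-triangular bialgebra, for example the algebra of quantum matrices. For $w\in S_n$, the product $\bullet_w$ on $A^{\otimes n}$ defined in [BGL] comes from the array whose $(i,j)$ entry is $\mathcal R$ if $w(i)>w(j)$, and $\bar{\mathcal R}$ otherwise. This is $\mathbf R^w$, where $\mathbf R$ is the constant array $\mathcal R$.

Write $a^{(i)}$ for the copy of $a$ in the $i$th factor. Apply Theorem 1.2(d) to $H=A^*$ and transpose. We find that $a^{(i)}\mapsto a^{(w(i))}$ extends to an isomorphism of bialgebras
$$(A^{\otimes n},\bullet_w)\longrightarrow(A^{\otimes n},\bullet_{\mathrm{id}}),\qquad a_1\otimes\cdots\otimes a_n\longmapsto a_1^{(w(1))}\bullet_{\mathrm{id}}\cdots\bullet_{\mathrm{id}}a_n^{(w(n))}.$$
No completion is involved. The computations in [BGL, §§6.1 and 6.4] test only the linear permutation of the tensor factors. The isomorphism above differs from that permutation by the conjugation by $V$ in §5.4.
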